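# Convergence and single-run variance estimation for nested sampling with Markov chain moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies nested sampling as it is commonly implemented: each new point is obtained by copying a live point and moving it by a few Markov chain steps. N. Chopin and C. P. Robert [*Biometrika*, 97:741–755, 2010] proved a central limit theorem for exact sampling and left the convergence of the Markov chain version open. Assuming of the moves only that they preserve the constrained priors, we prove that this version is consistent for every integrable likelihood and asymptotically normal for every bounded one. Following an idea of J. Olsson and R. Douc for particle filters, we then estimate its variance from one run by tracing $\lambda$ generations of the genealogy. If the moves contract centred functions by a factor $\rho<1/2$, the variance is at most $(1-2\rho)^{-1}$ times that of exact sampling, and the relative asymptotic bias of the standard error is at most $(2\rho)^{\lambda+1}$, whatever the depth of the run. The threshold $1/2$ is sharp.

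## 1 Introduction

*Nested sampling* was introduced in [17] for computing the evidence, or normalising constant, of a Bayesian model. It is now in routine use in cosmology, gravitational-wave astronomy, particle physics and materials science; see [1] for a survey. The method maintains $N$ *live points*. Each iteration removes the point of lowest likelihood and replaces it by a draw from the prior restricted to higher likelihoods.

When these draws are exact and independent, the method is well understood. A central limit theorem (CLT) was established in [5], and the same algorithm was analysed for rare events in [9]. A run is then the superposition of $N$ independent *threads*, which leads to error bars [11, 17].

Exact draws are rarely available. The usual remedy, already proposed in [17], is to copy a surviving point and apply a fixed number of Markov chain Monte Carlo (MCMC) steps to the copy. The live points then become dependent, and each transition kernel is selected by the position of another point. Chopin and Robert [5] left the convergence of this algorithm open, and to the best of our knowledge it has remained so.

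The closest results concern other algorithms. Consistency is proved in [16] for sequential Monte Carlo (SMC) reformulations of nested sampling, and a CLT is proved in [3] for adaptive multilevel splitting. In both, a positive fraction of the particles is replaced at each step, so the number of steps stays bounded as $N$ grows. The Fleming–Viot CLT of [2] allows one removal at a time, but requires exact copies and independent motion between removals. In practice, the additional error caused by MCMC is assessed by comparing several runs [12].

For particle filters, Chan and Lai [4] showed that the variance can be estimated from one run by grouping the particles according to their initial ancestors; see also [7, 14]. This estimator degenerates in long runs, where few initial ancestors are represented. Olsson and Douc [15] stabilised it by tracing only a fixed number of generations, and used the forgetting of the model to show that the resulting bias decays geometrically with this lag.

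In the present paper we bring genealogical tracing, and its truncation, to nested sampling. A new point depends on two others: its *mother*, which is copied, and the point it replaces, which fixes the constraint. Tracing both dependences backwards, we show that the threads are asymptotically independent and exact for *arbitrary* invariant kernels. This gives consistency (Theorem 1). The dependence between two threads is of order $1/N$ and contributes to the variance in the CLT (Theorem 2). That variance is a series indexed by generations of mothers, and our lag-based estimator converges to its truncation (Proposition 3). Theorem 4 bounds both the variance and the truncation bias, uniformly in the depth of the run.

Some other ingredients are borrowed. Backward interaction graphs are a classical route to propagation of chaos [8], and expansions in powers of $1/N$ were developed for Feynman–Kac models in [6]. Our martingale is modelled on the one in [2].

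The rest of the paper is arranged as follows. Section 2 defines the algorithm and Section 3 the variance estimator. Section 4 states the results, Section 5 gives two applications, and Section 6 concludes. The proofs of the results of Section 4 are in Appendix A.

## 2 Preliminaries

### 2.1 Some notation and conventions

For a measure $\mu$, a kernel $K$ and a function $f$, we write $\mu f=\int f\,d\mu$ and $Kf(x)=\int K(x,dy)f(y)$. All functions are measurable and real-valued. The symbols $\xrightarrow{\mathbb P}$, $O_{\mathbb P}$ and $o_{\mathbb P}$ refer to $N\to\infty$.

### 2.2 Nested distribution flows

Let $\pi$ be a probability measure on a standard Borel space $\mathsf X$. Let $S:\mathsf X\to[0,\infty)$ be a *level function* with $\pi(S>t)=e^{-t}$ for all $t\ge0$. The constrained distributions are
$$\pi_t(dx)=e^t\,\mathbf 1\{S(x)\ge t\}\,\pi(dx),\qquad t\ge0 .$$
For each $t$, let $K_t$ be a Markov kernel on $\{S\ge t\}$, with $K_t(x,\cdot)$ jointly measurable in $(t,x)$.

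**Example (Bayesian evidence).** Let $\pi$ be a prior and $L$ a likelihood whose distribution under $\pi$ has no atoms. After deleting a null set from $\mathsf X$, the function $S(x)=-\log\pi(L>L(x))$ is finite and strictly increasing in $L(x)$. The evidence is $\pi L$. A typical $K_t$ consists of a fixed number of Metropolis steps for the prior, in which proposals below the likelihood threshold are rejected. The algorithm below only compares likelihood values, so $S$ is never evaluated.

### 2.3 Nested sampling with Markov chain moves

There are $N\ge2$ *slots*, each holding one live point. The initial points are independent with law $\pi$.

> **Algorithm 1** (iteration $k\ge1$).
> 1. Remove the live point $y_k$ of smallest level, breaking ties by a fixed order of the slots. Set $t_k=S(y_k)$.
> 2. Choose a mother $x$ uniformly among the $N-1$ survivors.
> 3. Draw $z_k\sim K_{t_k}(x,\cdot)$ and place it in the vacated slot.

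Let $\mu_k$ be the empirical distribution of the survivors in step 2, and $\eta_k$ that of the live points after iteration $k$. Put $V_k=(1-1/N)^k$. After $n$ iterations, $\pi f$ is estimated by
$$\hat\pi_nf=\frac1N\sum_{k=1}^nV_{k-1}f(y_k)+V_n\,\eta_nf. \tag{1}$$
The last term is the customary contribution of the remaining live points. We call $n/N$ the *depth* of the run. It follows from (1) that
$$\hat\pi_kf-\hat\pi_{k-1}f=\frac{V_k}{N}\{f(z_k)-\mu_kf\}. \tag{2}$$
At bounded depth, the alternative choice $V_k=e^{-k/N}$ changes each weight by a factor $1+O(1/N)$ and does not affect the limits below.

## 3 A lag-based variance estimator

### 3.1 Tracing the full genealogy

A run of $n$ iterations produces $N+n$ points. For a point $p$, let $x_p$ be its position and $w_p$ its weight in (1). Let $b_p$ be the iteration of its birth, with $b_p=0$ for initial points. Let $d_p$ be the iteration of its removal, with $d_p=n$ if it is still alive. Define
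$$\hat Z_k=\hat\pi_nf-\frac1N\sum_{l=1}^kV_{l-1}f(y_l),\qquad 
\hat\varphi_p=Nw_pf(x_p)-\hat Z_{b_p}+\frac1N\sum_{k=b_p+1}^{d_p}\hat Z_k. \tag{3}$$
The *scores* $\hat\varphi_p$ sum to zero, since for each $1\le k\le n$ exactly $N$ points satisfy $b_p<k\le d_p$.

The mother relation splits the points into $N$ families. The analogue of the estimator of [4] is the sum of the squared family totals of the scores, divided by $N$. It has the defect identified in [15]. Suppose, for instance, that $f$ vanishes at the removed points, as in rare-event estimation. Then the total of an extinct family, divided by $\hat\pi_nf$, does not depend on $n$. Once a single family is left, its total is minus the sum of the others. The estimated relative variance is then frozen, however much further the run goes.

### 3.2 Our estimator

We count each point among its own ancestors. An ordered pair $(p,p')$ has *type* $(a,b)$ if $p$ and $p'$ belong to the same family and their most recent common ancestor lies $a$ generations above $p$ and $b$ generations above $p'$. Write $p\sim_\lambda p'$ if the pair has a type with $a,b\le\lambda$. For a lag $\lambda\ge0$, we propose
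$$\hat\sigma^2_\lambda(f)=\frac1N\sum_{p\sim_\lambda p'}\hat\varphi_p\hat\varphi_{p'}. \tag{4}$$

To compute it, set $s_p^{-1}=0$ and $s_p^a=\hat\varphi_p+\sum_cs_c^{a-1}$, where $c$ runs over the daughters of $p$. Grouping the pairs by their most recent common ancestor gives
$$\hat\sigma_\lambda^2(f)=\frac1N\Big\{\sum_p(s_p^\lambda)^2-\sum_{p:\,b_p>0}(s_p^{\lambda-1})^2\Big\}.$$
This takes $O((\lambda+1)(N+n))$ operations and no further likelihood evaluations. If the result is negative, we take $\hat\sigma_\lambda(f)=0$.

## 4 Theoretical results

### 4.1 Main assumptions

**(A1)** $\pi_tK_t=\pi_t$ for all $t\ge0$.

**(A2)** The run is stopped after $n=n_N$ iterations, where $n_N$ may be random and $n_N/N\xrightarrow{\mathbb P}\tau$ for a constant $\tau\in(0,\infty)$.

We require neither irreducibility nor reversibility of $K_t$, nor continuity in $t$ or $x$.

**Remark.** A common rule stops as soon as $V_n\eta_nL\le\varepsilon\hat\pi_nL$, for some $\varepsilon\in(0,1)$. Under (A1) and for bounded $L$, it satisfies (A2) with $\tau$ given by $\pi(L\mathbf 1\{S>\tau\})=\varepsilon\pi L$. This follows from (15) below.

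### 4.2 Convergence of the algorithm

**Theorem 1.** *Assume (A1). For every bounded $f$,*
$$\sup_{n\ge0}|\hat\pi_nf-\pi f|\xrightarrow{\mathbb P}0 .$$
*If (A2) also holds, then $\hat\pi_{n_N}f\xrightarrow{\mathbb P}\pi f$ whenever $\pi|f|<\infty$.*

To describe the fluctuations, put $u(x)=S(x)\wedge\tau$ and consider functions $\chi_t(x)$ defined for $0\le t\le u(x)$. We call $\chi$ *centred* if $\pi_t\chi_t=0$ for every $t$. Define
$$\langle\chi,\chi'\rangle=\pi(\chi_0\chi_0')+\int_0^\tau\pi_t(\chi_t\chi_t')\,dt,\qquad (A\chi)_t(x)=\int_t^{u(x)}K_s\chi_s(x)\,ds, \tag{5}$$
and $\|\chi\|^2=\langle\chi,\chi\rangle$. In the large-$N$ limit, $A\chi$ is the expected sum of $\chi$ over the daughters of a point born at level $t$ in position $x$.

By induction, $\|A^a\chi\|_\infty\le\|\chi\|_\infty\tau^a/a!$. Under (A1), $A$ preserves centring, because
$$\pi_t(A\chi)_t=\int_t^\tau e^{t-s}\pi_s\chi_s\,ds .$$
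For bounded $f$, let $Z(t)=\pi(f\mathbf 1\{S>t\})$ and
$$\varphi_t(x)=e^{-u(x)}f(x)-Z(t)+\int_t^{u(x)}Z(s)\,ds,\qquad h=\sum_{a=0}^\infty A^a\varphi. \tag{6}$$
Writing $e^{-u}=e^{-t}-\int_t^ue^{-s}ds$ and applying Fubini's theorem shows that $\varphi$ is centred. Hence $h$ is bounded and centred, and $h=\varphi+Ah$. Finally, set
$$\sigma^2(f)=\|h\|^2,\qquad \sigma^2_\lambda(f)=\Big\|\sum_{a=0}^\lambda A^a\varphi\Big\|^2 .$$

**Theorem 2.** *Assume (A1–2). For every bounded $f$, the error $\sqrt N(\hat\pi_{n_N}f-\pi f)$ converges in distribution to $\mathcal N(0,\sigma^2(f))$. Moreover,*
$$\sigma^2(f)=\sigma_0^2(f)+2\int_0^\tau\pi_t(h_t\,K_th_t)\,dt,\qquad \sigma_0^2(f)=\int e^{-u(x)}\{f(x)-\pi_{u(x)}f\}^2\,\pi(dx). \tag{7}$$

For exact sampling, $K_t(x,\cdot)=\pi_t$, the variance is $\sigma_0^2(f)$. With $f=L$ and $\tau\to\infty$, this is the untruncated variance of [5]. The second term in (7) is the effect of MCMC. It is nonnegative when each $K_t$ is positive semidefinite on $L^2(\pi_t)$, for example when $K_t$ consists of an even number of steps of a reversible kernel.

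### 4.3 Theoretical properties of the fixed-lag estimator

**Proposition 3.** *Assume (A1–2) and let $f$ be bounded. For every fixed $\lambda$,*
$$\hat\sigma^2_\lambda(f)\xrightarrow{\mathbb P}\sigma^2_\lambda(f).$$
*For every sequence $\lambda_N\to\infty$, we have $\hat\sigma^2_{\lambda_N}(f)\xrightarrow{\mathbb P}\sigma^2(f)$.*

Thus lag zero recovers the error bar of exact sampling, and larger lags correct it. The following forgetting assumption makes the correction accurate uniformly in the depth.

**(A3)** There is $\rho<1/2$ such that $\|K_tg\|_{L^2(\pi_t)}\le\rho\|g\|_{L^2(\pi_t)}$ for all $t$ and all bounded $g$ with $\pi_tg=0$.

For reversible kernels with absolute spectral gap at least $\gamma$, any number of steps exceeding $(\log2)/\gamma$ suffices.

**Theorem 4.** *Assume (A1) and (A3). For all $\tau$, all $\lambda$ and all bounded $f$,*
$$\frac{\sigma_0^2(f)}{1+2\rho}\le\sigma^2(f)\le\frac{\sigma_0^2(f)}{1-2\rho},\qquad |\sigma_\lambda(f)-\sigma(f)|\le(2\rho)^{\lambda+1}\sigma(f). \tag{8}$$

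## 5 Applications

### 5.1 Confidence bounds for the evidence

Assume (A1–2), and let $L$ be bounded with $\sigma(L)>0$. Let $G$ be standard normal. By Theorem 2 and Proposition 3, the interval
$$\hat\pi_nL\pm z\,\hat\sigma_\lambda(L)/\sqrt N$$
covers the evidence with limiting probability $\mathbb P(|G|\le z\,\sigma_\lambda(L)/\sigma(L))$. The coverage is asymptotically exact if $\lambda=\lambda_N\to\infty$. For a fixed lag it is controlled by (8). For example, if $\rho=1/4$ and $\lambda=6$, the asymptotic relative error of the standard error is below $0.8\%$ at every depth.

### 5.2 Sharpness of the threshold

For $\rho\in[0,1]$, take
$$K_t(x,\cdot)=\rho\delta_x+(1-\rho)\pi_t,\qquad f=e^\tau\mathbf 1\{S>\tau\}.$$
These kernels multiply centred functions by $\rho$. We have $Z=1$ on $[0,\tau]$ and $\sigma_0^2(f)=\tau$. Also, $-\partial_th_t=\rho h_t+1$, with terminal value $h_{u(x)}(x)=-\mathbf 1\{S(x)\le\tau\}$.

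Hence $v_t=\pi_th_t^2$ satisfies $v_t'=(1-2\rho)v_t-1$ and $v_\tau=0$. By (7),
$$\sigma^2(f)=\tau+2\rho\int_0^\tau(\tau-s)\,e^{(2\rho-1)s}\,ds .$$
There are three regimes as $\tau\to\infty$.

- If $\rho<1/2$, then $\sigma^2(f)/\sigma_0^2(f)\to(1-2\rho)^{-1}$, so the upper variance bound in (8) is optimal.
- If $\rho=1/2$, then $\sigma^2(f)=\tau+\tau^2/2$.
- If $\rho>1/2$, the variance grows exponentially with the depth.

On the other hand, (21) below gives $\sigma_\lambda^2(f)=O(\tau)$ for every fixed $\lambda$. For $\rho\ge1/2$ we therefore have $\sigma_\lambda(f)/\sigma(f)\to0$, and no fixed lag works at all depths. A transition at one half is familiar from urn models [13].

## 6 Conclusion

Nested sampling with any fixed number of MCMC steps is consistent and asymptotically normal, and its variance can be read from the genealogy of a single run. When the moves reduce correlations below one half, the variance stays within a constant factor of that of exact sampling, and the lag needed to estimate it does not grow with the depth.

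Two restrictions should be kept in mind. First, the CLT lets $N$ tend to infinity at a finite limiting depth. As in [15], the uniform bounds concern the limiting quantities. Second, the kernels may depend on the current threshold but not on the other live points. Depths growing with $N$, and proposals tuned from the live points, are not covered by our CLT.

## Appendix A: Proofs

We assume (A1) throughout and fix a level $T>0$. When (A2) is in force, we take $T=\tau+1$. Constants may depend on $T$ but not on $N$.

### A.1 Tracing the dependence between slots

Choose a measurable $\kappa$, with $S(\kappa(t,x,\cdot))\ge t$, such that $\kappa(t,x,U)\sim K_t(x,\cdot)$ for uniform $U$. Attach the following independent data to each slot $i$:

- an initial point with law $\pi$;
- a priority $\omega_i$, uniform on $(0,1)$;
- pairs $(I^i_m,U^i_m)_{m\ge1}$, with $I^i_m$ uniform on the other slots and $U^i_m$ uniform on $(0,1)$.

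The $m$th removal from slot $i$ takes the mother from slot $I^i_m$ and moves it using $U^i_m$. The *key* of a point $x$ in slot $i$ is $(S(x),\omega_i)$, and keys are ordered lexicographically. By exchangeability of the slots, we may assume that the algorithm removes the live point of smallest key.

The successive points of a slot can also be computed on demand. Give every slot a list, containing at first only its initial point.

> **Trace**$(j,c)$, for a slot $j$ and a key $c$.
> While the last point $x$ in the list of $j$ has key smaller than $c$:
> 1. take the next unused pair $(I,U)$ of $j$; we call this a *query* at level $S(x)$;
> 2. let $y$ be the output of Trace$(I,\text{key of }x)$;
> 3. append $\kappa(S(x),y,U)$, with mother $y$, to the list of $j$.
>
> Output the first point in the list of $j$ whose key is at least $c$.

Keys decrease along nested calls. A call on a slot that is itself awaiting an answer therefore returns at once.

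The *exploration* with $q$ distinct *roots* $i_1,\dots,i_q$ performs Trace$(i_1,(T,1))$, …, Trace$(i_q,(T,1))$ in turn. Its *size* $M$ is $q$ plus the number of queries. The final list of a root $i$, together with its priority, is the *thread* $\theta_i$. Each computed point is a fixed function of the data, so an exploration makes exactly the queries made by its single-root explorations.

In Algorithm 1, the removed keys are nondecreasing. When a point of key $c$ is removed, every other slot thus holds its first point of key at least $c$. By induction on the iterations, the algorithm and Trace produce the same points. In particular, if all $N$ single-root explorations terminate, the algorithm passes level $T$, and $\theta_i$ is the history of slot $i$ up to that level.

We write $\theta(t)$ for the point that a thread holds at level $t$. When $t$ is the level of a removal from another slot, ties are resolved by the priorities.

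An *ideal thread* is a Markov chain with $x_0\sim\pi$ and $x_m\sim\pi_{S(x_{m-1})}$, stopped at its first point above $T$, together with an independent priority. Its removal levels form a unit Poisson process. Given those below $t$, the point $\theta(t)$ has law $\pi_t$. Its pairs (birth level, position) have intensity
$$\nu(dt,dx)=\delta_0(dt)\,\pi(dx)+\mathbf 1\{0<t\le T\}\,dt\,\pi_t(dx),$$
whose second marginal is $e^{S\wedge T}\pi$.

**Lemma 5.** *Call Trace on a new slot with a key of level $t\le T$, and direct every ensuing query to a new slot with independent data. Then the call terminates almost surely, its list is an ideal thread stopped above $t$, and its output has law $\pi_t$. The tree of query levels is independent of the output. In this tree, a node of level $s$ has children at the points of an independent unit Poisson process on $[0,s]$. The number of nodes is geometric with mean $e^t$.*

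*Proof.* Truncate the recursion at lag $\lambda$: a call of level $s$ at nesting depth $\lambda$ returns an independent draw from $\pi_s$ and makes no queries. We show by induction on $\lambda$ that the output has law $\pi_t$ and is independent of the tree, and that the tree consists of the first $\lambda$ generations of the one described. This is trivial for $\lambda=0$.

For $\lambda\ge1$, the induction hypothesis shows that a query at level $s$ returns, given the past, a mother with law $\pi_s$ that is independent of its subtree. By (A1), the appended point has the same two properties. So the list is an ideal thread. Given the list, the subtrees are independent, with laws depending only on the query levels. Given these levels, the output has law $\pi_t$. This completes the induction.

The truncated and untruncated recursions coincide unless generation $\lambda$ is nonempty, which has probability at most $t^\lambda/\lambda!$. Let $\lambda\to\infty$. Read from level $t$ down to $0$, the tree is a unit-rate Yule process, whose final size is geometric with mean $e^t$. ∎

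We regard all roots as visited from the start. A query directed to an already visited slot is a *collision*. To remove the dependence on $N$, we describe explorations by *addresses*. The roots have addresses $1,\dots,q$. The $m$th query of the slot with address $v$ has address $vm$, and so does the slot it reaches, if that slot is new.

An *instruction* is a pair $(vm,v')$, meaning that query $vm$ is directed to slot $v'$. It is *executed* if this query takes place at a moment when $v'\ne v$ has been visited. Given a set of $r$ instructions, run the exploration with independent data at every address, sending all other queries to new slots. Restrict its law to the event that all $r$ instructions are executed. Let $Q_r$ be the sum of these restricted laws over all sets of $r$ instructions.

The measures $Q_r$ do not depend on $N$. By Lemma 5, the threads are independent and ideal under $Q_0$.

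**Lemma 6.** *For all $q$, $r$ and $\alpha\ge1$, we have $Q_r[M^\alpha]<\infty$. In particular, $Q_r$ is finite and is carried by terminating explorations.*

*Proof.* Lemma 5 gives the case $r=0$. For $r\ge1$, single out the instruction executed last. Until its execution, the exploration coincides with the one governed by the other $r-1$ instructions. Let $M'$ be the size just after this query. At most $M'$ calls are then open or yet to start from a root, and all later queries go to new slots.

Consider one of these calls when it resumes. Whatever its last point, it makes at most one query at a level determined by the past. By Lemma 5, its subsequent queries occur at the points of a unit Poisson process. Its contribution to $M$ therefore has conditional $L^\alpha$ norm at most twice that of a geometric variable with mean $e^T$. By Minkowski's inequality, the conditional expectation of $M^\alpha$ is at most $C(M')^\alpha$.

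In the exploration with $r-1$ instructions and final size $M$, there are at most $M^2$ choices for the last instruction, and $M'\le M$ for each. Hence $Q_r[M^\alpha]\le C\,Q_{r-1}[M^{\alpha+2}]$, and the claim follows by induction. ∎

Return to the system with $N$ slots. When $l$ slots have been visited, a query goes to each of the $l-1$ other visited slots with probability $1/(N-1)$. Otherwise it goes to a slot with fresh data. The law $P_N$ of the exploration therefore satisfies
$$P_N(\,\cdot\,;\text{ exactly }r\text{ collisions})=\frac{W_N\,Q_r}{(N-1)^r},\qquad P_N(\text{at least }r\text{ collisions})\le\frac{Q_r[1]}{(N-1)^r}. \tag{9}$$
Here, with $m$ the final number of visited slots,
$$W_N=\prod_{l=q}^{m-1}\Big(1-\frac{l-1}{N-1}\Big)_+ .$$
With $H=\sum_{l=q}^{m-1}(l-1)\le M^2$, we have
$$0\le W_N\le1,\qquad 0\le W_N-1+\frac H{N-1}\le\frac{H^2}{(N-1)^2}. \tag{10}$$

Let $\mathcal G_N$ be the event that all $N$ single-root explorations have size at most $N$, and write $E_N[\Phi]=\mathbb E[\Phi\mathbf 1_{\mathcal G_N}]$. A function $\Phi$ of the exploration, described by addresses, is *tame* if $|\Phi|\le CM^\alpha$ for some $C$ and $\alpha$.

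**Lemma 7.** *We have $\mathbb P(\mathcal G_N^c)=O(N^{-R})$ for every $R$. Moreover, let $\Phi$ be tame.*

*(i) If $\Phi$ vanishes on explorations with fewer than $r$ collisions, where $r\ge0$, then $E_N[\Phi]=N^{-r}Q_r[\Phi]+O(N^{-r-1})$.*

*(ii) Suppose that $q\ge3$ and that $\Phi$ depends only on the threads. Suppose also that $\Phi$ has mean zero whenever one thread is ideal and the others are held at arbitrary fixed values. Then $E_N[\Phi]=O(N^{-2})$.*

*Proof.* An exploration that does not terminate has infinitely many collisions. Thus (9), Lemma 6 and Markov's inequality give $P_N(M>N)=O(N^{-R})$ for every $R$. A union bound proves the first claim.

On $\mathcal G_N$ we have $|\Phi|\le C(qN)^\alpha$. By (9), explorations with at least $R+\alpha$ collisions contribute $O(N^{-R})$ to $E_N[\Phi]$. On the remaining explorations, the second moment of $\Phi$ is bounded. By the Cauchy–Schwarz inequality, dropping $\mathbf 1_{\mathcal G_N}$ there costs $O(N^{-R})$. Consequently,
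$$E_N[\Phi]=\sum_{r<R}\frac{Q_r[W_N\Phi]}{(N-1)^r}+O(N^{-R}). \tag{11}$$
Together with (10), this proves (i).

For (ii), (10) and (11) give
$$E_N[\Phi]=Q_0[\Phi]+\frac{Q_1[\Phi]-Q_0[H\Phi]}{N-1}+O(N^{-2}).$$
The first term is zero. Under $Q_0$, $H$ is a quadratic polynomial in the sizes of the $q$ independent trees, so each of its monomials involves at most two trees. Likewise, each instruction in $Q_1$ involves at most two trees. In both cases, some third thread is ideal and independent of all the other factors. Integrating over it shows that $Q_0[H\Phi]=Q_1[\Phi]=0$. ∎

From now on we work on $\mathcal G_N$. Let $J(t)=\#\{k:t_k\le t\}$. For a point $p$ born at level $t\le T$, write $\chi(p)=\chi_t(x_p)$, where initial points are born at level $0$.

**Lemma 8.** *For every tame function $F$ of one thread,*
$$\frac1N\sum_{i=1}^NF(\theta_i)\xrightarrow{\mathbb P}Q_0[F]. \tag{12}$$
*In particular, $N^{-1}\sum_p\chi(p)\xrightarrow{\mathbb P}\nu\chi$ for bounded $\chi$. If $\psi$ is bounded and $\pi_t\psi_t=0$ for all $t\le T$, then*
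$$\frac1N\sum_{k\le J(T)}(\mu_k\psi_{t_k})^2+\int_0^T(\eta_{J(t)}\psi_t)^2\,dt=O_{\mathbb P}(1/N). \tag{13}$$

*Proof.* Apply Lemma 7(i) with $r=0$ and $q=1,2$. By exchangeability, the mean square error in (12), restricted to $\mathcal G_N$, is $O(1/N)$.

The sum in (13) is the average, over $i$ and $j,j'\ne i$, of
$$\sum_t\psi_t(\theta_j(t))\,\psi_t(\theta_{j'}(t)),$$
where $t$ runs over the removal levels of $\theta_i$ in $[0,T]$. For $j\ne j'$, this tame function has $Q_0$-mean zero, so its expectation is $O(1/N)$. The terms with $j=j'$ have bounded expectation and form a fraction $1/(N-1)$ of all terms. The integral is treated in the same way, with two roots. ∎

### A.2 Proof of Theorem 1

By (12), $J(t)/N\xrightarrow{\mathbb P}t$, and by monotonicity the convergence is uniform on $[0,T]$. Hence
$$\max_{k\le J(T)}\Big(|t_k-k/N|+|V_k-e^{-t_k}|\Big)+\sup_{t\le T}|V_{J(t)}-e^{-t}|\xrightarrow{\mathbb P}0. \tag{14}$$
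Let $f$ be bounded and fix $t\le T$. By (12) and (14), the two terms of (1) at $n=J(t)$ converge to
$$\nu(e^{-S}f\mathbf 1\{S\le t\})=\pi f-Z(t)\qquad\text{and}\qquad e^{-t}\pi_tf=Z(t).$$
By (2), each term changes by at most $3\|f\|_\infty/N$ per iteration. Using a finite grid of levels, we obtain
$$\max_{k\le J(T)}\Big(|\hat\pi_kf-\pi f|+|V_k\eta_kf-Z(k/N)|\Big)\xrightarrow{\mathbb P}0. \tag{15}$$
Also by (2), $|\hat\pi_nf-\hat\pi_kf|\le2\|f\|_\infty V_k$ for $n\ge k$. Since $T$ is arbitrary, the first assertion follows.

Now assume (A2) and $\pi|f|<\infty$. For $B>0$, put $f^B=|f|\mathbf 1\{|f|>B\}$ and $F(\theta)=\sum_{x\in\theta}f^B(x)$. With probability tending to one, $n_N\le J(T)$, and then
$$\hat\pi_{n_N}f^B\le\frac1N\sum_iF(\theta_i).$$
Split the right-hand side according to the number of collisions in the exploration from $i$, and use (9).

- The part with no collision has expectation at most $Q_0[F]\le e^T\pi f^B$.
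- The part with one collision, truncated at $1$, has expectation at most $2Q_1[1\wedge(F/N)]$. This tends to zero by dominated convergence.
- The remaining part is empty with probability $1-O(1/N)$.

Apply the bounded case to $f\mathbf 1\{|f|\le B\}$, and let $B\to\infty$. ∎

### A.3 Proof of Theorem 2

*Step 1: a martingale decomposition.* Set $g_t(x)=e^t\{h_t(x)+Z(t)\}$ for $t\le u(x)$, and $g_t(x)=f(x)$ for $t\ge u(x)$. Since $h=\varphi+Ah$,
$$e^{-t}g_t(x)=e^{-u(x)}f(x)+\int_t^{u(x)}e^{-s}K_sg_s(x)\,ds,\qquad t\le u(x).$$
Thus the two definitions agree at $u(x)$, and $t\mapsto g_t(x)$ is Lipschitz. For almost every $t<u(x)$, its derivative is $-\psi_t(x)$, where $\psi_t=K_tg_t-g_t$. The function $\psi$ is bounded, and it is centred by (A1). We extend $\psi$, $\varphi$ and $h$ by zero to $t>\tau$.

Follow $\hat\pi_{J(t)}g_t$ from level $0$ to level $\tau$. Between removals, its derivative is $-V_{J(t)}\eta_{J(t)}\psi_t$. At removals, its increments are given by (2). As $g_0=h_0+\pi f$ and $g_\tau=f$, we get
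$$\hat\pi_{J(\tau)}f-\pi f=\eta_0h_0+\frac1N\sum_{k\le J(\tau)}V_ke^{t_k}\{h_{t_k}(z_k)-\mu_kK_{t_k}h_{t_k}\}+R_N, \tag{16}$$
where
$$R_N=\frac1N\sum_{k\le J(\tau)}V_k\,\mu_k\psi_{t_k}-\int_0^\tau V_{J(t)}\,\eta_{J(t)}\psi_t\,dt .$$

*Step 2: the remainder.* By (13), (14) and the Cauchy–Schwarz inequality, replacing $V_k$ by $e^{-t_k}$ and $V_{J(t)}$ by $e^{-t}$ changes $R_N$ by $o_{\mathbb P}(N^{-1/2})$. The resulting expression is
$$\tilde R_N=\frac1{N(N-1)}\sum_{i\ne j}D(\theta_i,\theta_j),$$
with
$$D(\theta,\theta')=\sum_te^{-t}\psi_t(\theta'(t))-\int_0^\tau e^{-t}\psi_t(\theta'(t))\,dt .$$
The sum runs over the removal levels of $\theta$ in $[0,\tau]$.

For fixed $\theta$ and ideal $\theta'$, $D$ has mean zero because $\psi$ is centred. For fixed $\theta'$ and ideal $\theta$, it has mean zero because the removal levels form a unit Poisson process.

Expand $E_N[\tilde R_N^2]$. Terms with four distinct indices are $O(N^{-2})$ by Lemma 7(ii). By Lemma 7(i), terms with three distinct indices are $O(N^{-1})$, and terms with two are $O(1)$. Hence $E_N[\tilde R_N^2]=O(N^{-2})$, and $R_N=o_{\mathbb P}(N^{-1/2})$.

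*Step 3: the martingale.* We use the martingale CLT in the following form [10, Theorem 3.2 and the remarks following it]. If the entries of a martingale difference array are bounded by constants tending to zero, and the row sums of their squares converge in probability to a constant $\sigma^2$, then the row sums converge in distribution to $\mathcal N(0,\sigma^2)$.

Reveal the initial points one at a time, and then the iterations. The level $t_k$ is known before iteration $k$, and $z_k$ has conditional law $\mu_kK_{t_k}$. After multiplication by $\sqrt N$, the first two terms of (16) are thus a sum of martingale differences bounded by $C/\sqrt N$. We may restrict this sum to $k\le TN$, since $J(\tau)\le TN$ with probability tending to one.

Apply (14), and apply (13) to the centred function $K_th_t$. The sum of the squared differences is then
$$\frac1N\sum_ph(p)^2+o_{\mathbb P}(1),$$
which converges to $\|h\|^2$ by Lemma 8. This proves the CLT for $\hat\pi_{J(\tau)}f$.

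*Step 4: the stopping rule.* Fix $0<\varepsilon<\tau\wedge1$. With probability tending to one, both $n_N$ and $J(\tau)$ lie in the window $[(\tau-\varepsilon)N,(\tau+\varepsilon)N]$, and this window lies below $J(T)$. Split (2) as
$$\frac{V_k}N\{f(z_k)-\mu_kK_{t_k}f\}+\frac{V_k}N\,\mu_k(K_{t_k}f-f).$$
By Doob's inequality, the largest partial sum of the first terms over the window has second moment at most $C\varepsilon/N$ for large $N$. By the Cauchy–Schwarz inequality and (13), the absolute sum of the second terms is at most $\sqrt\varepsilon\,O_{\mathbb P}(N^{-1/2})$, where the random factor does not depend on $\varepsilon$. Letting $\varepsilon\to0$ gives
$$\hat\pi_{n_N}f-\hat\pi_{J(\tau)}f=o_{\mathbb P}(N^{-1/2}).$$

*Step 5: the variance formula.* Let $\chi$ be bounded and uniformly Lipschitz in $t$. By (5),
$$\|\chi\|^2=\int\Big\{\chi_0(x)^2+\int_0^{u(x)}e^t\chi_t(x)^2\,dt\Big\}\,\pi(dx).$$
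Integration by parts gives
$$\|\chi\|^2=\int e^{u(x)}\chi_{u(x)}(x)^2\,\pi(dx)-2\int_0^\tau\pi_t(\chi_t\,\partial_t\chi_t)\,dt. \tag{17}$$
The derivative $\partial_t\varphi_t=-Z'(t)-Z(t)$ does not depend on $x$, and $\partial_th_t=\partial_t\varphi_t-K_th_t$. Both $\varphi$ and $h$ are centred. At $t=u(x)$, both equal $e^{-u(x)}\{f(x)-\pi_{u(x)}f\}$. Applying (17) to each of them yields (7). ∎

### A.4 Proof of Proposition 3

In the next lemma, $A$ and $\langle\cdot,\cdot\rangle$ are defined by (5) with $T$ in place of $\tau$. For functions that vanish when $t>\tau$, this changes nothing.

**Lemma 9.** *Let $\chi,\chi'$ be bounded, and let $\Lambda$ be any set of types. Summing over the points born at levels at most $T$,*
$$\frac1N\sum_{(p,p')\text{ of type in }\Lambda}\chi(p)\chi'(p')\xrightarrow{\mathbb P}\sum_{(a,b)\in\Lambda}\langle A^a\chi,A^b\chi'\rangle. \tag{18}$$

*Proof.* The series converges absolutely, since
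$$|\langle A^a\chi,A^b\chi'\rangle|\le(1+T)\|\chi\|_\infty\|\chi'\|_\infty\frac{T^{a+b}}{a!\,b!}. \tag{19}$$
Lemma 8 covers the type $(0,0)$, so assume that $(0,0)\notin\Lambda$.

*Concentration.* Let $\Gamma_{ij}$ be the part of the sum in (18) with $p\in\theta_i$ and $p'\in\theta_j$. An exploration computes all ancestors of the points in its threads, so $\Gamma_{ij}$ is a tame function of the exploration from $i$ and $j$.

Without a collision, distinct points of one thread are unrelated. Lemma 7(i) then gives $E_N|\Gamma_{ii}|=O(1/N)$, so the diagonal terms are negligible.

Consider the graph whose vertices are the visited slots and whose edges are the queries. For $i\ne j$, $\Gamma_{ij}$ vanishes unless the two roots are connected in this graph. Each collision reduces the number of components by at most one. Thus $\Gamma_{12}\ne0$ requires one collision, and $\Gamma_{12}\Gamma_{34}\ne0$ requires two.

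With exactly two collisions, the components must be those of $\{1,2\}$ and $\{3,4\}$. The two instructions then act on disjoint data, so $Q_2[\Gamma_{12}\Gamma_{34}]=Q_1[\Gamma_{12}]^2$. Lemma 7(i) gives
$$E_N[\Gamma_{12}]=\frac{Q_1[\Gamma_{12}]}N+O(N^{-2}),\qquad E_N[\Gamma_{12}\Gamma_{34}]=\frac{Q_1[\Gamma_{12}]^2}{N^2}+O(N^{-3}).$$
Similarly, products of two off-diagonal terms have expectation $O(N^{-2})$ if they involve three distinct indices, and $O(N^{-1})$ if they involve two. By Chebyshev's inequality,
$$\frac1N\sum_{i\ne j}\Gamma_{ij}\xrightarrow{\mathbb P}Q_1[\Gamma_{12}].$$

*Identification of the limit.* When a single collision connects the two roots, the graph is a tree. Suppose that $(p,p')$ has type $(a,b)$. The $a+b$ mother links joining $p$ to $p'$ are distinct queries, so they form the unique path between the roots. This path consists of $a$ queries leading from root 1 to the slot $c$ of the common ancestor, and $b$ queries leading from root 2 to $c$.

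The collision is the last query from root 2 if $b\ge1$, and the last query from root 1 if $b=0$. Summing over the relevant instructions therefore amounts to summing, for each of the $a+b$ links, over its rank $m\ge1$ among the queries of its slot.

Fix these ranks. The level of a link of rank $m$ is determined by the initial point and the first $m-1$ queries of its slot. These queries lead to subtrees without collisions, and different links use disjoint data. By Lemma 5, the link levels are independent, with Gamma$(m,1)$ densities on $[0,T]$. They are also independent of the variables $U$ used by the links and of the thread of $c$, which is ideal.

The links form the required lines of descent exactly when the following two conditions hold:

- the links into $c$ occur during the lifetime of one and the same point of $c$;
- every other link occurs during the lifetime of the point created by the next link towards $c$.

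When these conditions hold and the levels are at most $T$, the exploration makes all these queries, and the instruction is executed.

The Gamma$(m,1)$ densities sum to one over $m\ge1$. Summing over the rank of a link thus integrates its level, with respect to Lebesgue measure, over the lifetime of the mother, and applies the kernel at that level. This is one application of $A$. The points of $c$ have intensity $\nu$. Hence the contribution of type $(a,b)$ to $Q_1[\Gamma_{12}]$ is
$$\nu\big(A^a\chi\cdot A^b\chi'\big)=\langle A^a\chi,A^b\chi'\rangle .$$
Summing over $\Lambda$ completes the proof. ∎

*Proof of Proposition 3.* Lemma 9 gives
$$\frac1N\sum_{p\sim_\lambda p'}\varphi(p)\varphi(p')\xrightarrow{\mathbb P}\sum_{a,b\le\lambda}\langle A^a\varphi,A^b\varphi\rangle=\sigma_\lambda^2(f). \tag{20}$$
It remains to compare (20) with (4). Since $\hat Z_k=\hat\pi_nf-\hat\pi_kf+V_k\eta_kf$, it follows from (15) that
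$$\max_{k\le n}|\hat Z_k-Z(k/N)|\xrightarrow{\mathbb P}0 .$$
By (14) and (A2), the following differences tend to zero in probability, uniformly over the points of the run: $b_p/N$ minus the birth level of $p$; $d_p/N-u(x_p)$; and $Nw_p-e^{-u(x_p)}$.

Fix $0<\varepsilon<\tau\wedge1$. Comparing (3) with (6), we see that $\hat\varphi_p-\varphi(p)\to0$ in probability, uniformly over the points born below level $\tau-\varepsilon$. With probability tending to one, the run contains all these points and none born above $\tau+\varepsilon$, and all scores are bounded by $(2+T)\|f\|_\infty$.

By Lemma 9, there are $O_{\mathbb P}(N)$ related pairs in all. By the same lemma with $\chi_t=\mathbf 1\{|t-\tau|\le\varepsilon\}$ and $\chi'=1$, at most $\{C\varepsilon+o_{\mathbb P}(1)\}N$ of the pairs $p\sim_\lambda p'$ have a member born in $[\tau-\varepsilon,\tau+\varepsilon]$. Letting $\varepsilon\to0$ proves the first assertion.

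For the second, let $\lambda_N\ge\lambda$. With probability tending to one, $|\hat\sigma^2_{\lambda_N}(f)-\hat\sigma^2_\lambda(f)|$ is at most $C/N$ times the number of pairs whose type satisfies $a\vee b>\lambda$. By (18) and (19), this bound converges in probability to a constant that vanishes as $\lambda\to\infty$. Since $\sigma_\lambda^2(f)\to\sigma^2(f)$, the proof is complete. ∎

### A.5 Proof of Theorem 4

As $h$ is centred, (7) and (A3) give
$$|\sigma^2(f)-\sigma^2_0(f)|\le2\rho\int_0^\tau\pi_th_t^2\,dt\le2\rho\,\sigma^2(f).$$
This is the first part of (8).

Next, let $\chi$ be bounded and centred. The function $A\chi$ vanishes at $t=u(x)$ and has derivative $-K_t\chi_t$. By (17), (A3) and the Cauchy–Schwarz inequality,
$$\|A\chi\|^2=2\int_0^\tau\pi_t\{(A\chi)_t\,K_t\chi_t\}\,dt\le2\rho\,\|A\chi\|\,\|\chi\| .$$
Therefore
$$\|A\chi\|\le2\rho\|\chi\|. \tag{21}$$
This step does not use $\rho<1/2$. Since $A$ preserves centring and $h-\sum_{a\le\lambda}A^a\varphi=A^{\lambda+1}h$, we conclude that
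$$|\sigma_\lambda(f)-\sigma(f)|\le\|A^{\lambda+1}h\|\le(2\rho)^{\lambda+1}\sigma(f).\qquad∎$$
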